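\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bd}{\partial\Omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathfrak M_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positive solutions with supercritical gradient absorption]{Positive solutions of quasilinear elliptic equations with supercritical gradient absorption: existence, uniqueness and boundary trace}
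\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-\Delta u+u^p|\nabla u|^q=0$ in a bounded $C^2$ domain, for all $p\ge0$ and $0\le q<2$ with $p+q>1$. A finite positive boundary measure is the boundary value of a solution if and only if it does not charge sets of zero $C_{(2-q)/(p+q),(p+q)'}$ capacity, and these null sets are exactly the removable sets. For $q\ge1$ the solution is unique, whereas uniqueness fails for $0<q<1$. For $q\ge1$ we also prove that every positive solution is $\sigma$-moderate and is determined by its boundary trace. In the subcritical range we describe all possible traces.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} gradient absorption; measure data; Bessel capacity; Wolff potential; boundary trace; $\sigma$-moderate solutions; removability.

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain of class $C^2$. The subject of this paper is the set of nonnegative solutions of
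\begin{equation}\label{E}
-\Delta u+H(u)=0\quad\text{in }\Omega,\qquad H(u):=u^p|\nabla u|^q,
\end{equation}
and the boundary value problem
\begin{equation}\label{BVP}
-\Delta u+H(u)=0\quad\text{in }\Omega,\qquad u=\mu\quad\text{on }\bd .
\end{equation}
Here $\mu$ belongs to the cone $\MM$ of finite positive Borel measures on $\bd$. We always assume that
\[
p\ge0,\qquad 0\le q<2,\qquad m:=p+q>1,\qquad\text{and we put}\quad\beta:=\frac{2-q}{m-1}.
\]

For $q=0$ the theory is complete. Admissible measures and removable sets are characterized by the Bessel capacity $C_{2/p,p'}$, through the work of Le Gall, Dynkin and Kuznetsov, and Marcus and V\'eron; see the introduction of \cite{Ma}. A $\sigma$-moderate solution is determined by a suitable boundary trace \cite{DK,MV}. That every positive solution is $\sigma$-moderate was proved by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$, and by Marcus \cite{Ma} in general.

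For $p=0$, Nguyen and V\'eron \cite{NV} solved \eqref{BVP} for every $\mu$ when $q<\frac{N+1}N$. For larger $q$ they showed that $\mu$ must vanish on sets of zero $C_{(2-q)/q,q'}$ capacity, and that compact sets of zero capacity are removable for moderate and $\sigma$-moderate solutions. Existence for small measures dominated by this capacity is obtained in \cite{BV}.

The general equation was studied by Marcus and Nguyen \cite{MN}. They proved that \eqref{BVP} is solvable for every $\mu\in\MM$ under the subcriticality condition
\begin{equation}\label{sub}
N(p+q-1)<p+1,\qquad\text{that is,}\qquad\beta>N-1,
\end{equation}
and that points are removable when \eqref{sub} fails. They classified isolated singularities for $p\ge1$, and left the uniqueness question for \eqref{BVP} open. Subcritical uniqueness was then obtained in \cite{MN2} for $p=0$, and by Gkikas and Nguyen \cite{GN} for $q\ge1$. The paper \cite{GN}, which allows a Hardy potential, also treats isolated singularities and gives capacitary results on necessary conditions and removability.

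As far as we know, four questions have remained open in the supercritical range for $q>0$: which measures are admissible, whether the solution is unique, which sets are removable for arbitrary solutions, and whether every solution is $\sigma$-moderate. We answer the first three for all $q$, and the fourth for $q\ge1$.

Write $\rho(x)=\operatorname{dist}(x,\bd)$, and let $\GG$ and $\PP$ be the Green and Poisson operators of $\Omega$. For $\xi\in\bd$ let $\xi_t$ be the point at distance $t$ from $\xi$ on the inner normal. Here $0<t\le t_0$, with $t_0$ fixed in Section 2.

\begin{definition}
A \emph{solution} of \eqref{E} is a nonnegative function in $C^2(\Omega)$ satisfying the equation. It solves \eqref{BVP} if $H(u)\in L^1_\rho(\Omega):=L^1(\Omega;\rho\,dx)$ and
\[
u+\GG[H(u)]=\PP[\mu].
\]
This is equivalent to the weak formulation in \cite{MN}. Such solutions are called \emph{moderate}. A solution is \emph{$\sigma$-moderate} if it is the limit of a nondecreasing sequence of moderate solutions.
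\end{definition}

\begin{definition}
Let $\cC$ be the Bessel capacity $C_{(2-q)/m,\,m'}$ on $\bd$, defined through local charts. A measure is \emph{diffuse} if it vanishes on all Borel sets $E$ with $\cC(E)=0$. The \emph{Wolff potentials} of $\mu\in\MM$ are
\[
W_\tau\mu(\xi)=\int_0^\tau\big(s^{1-N}\mu(B_s(\xi))\big)^{m-1}s^{1-q}\,ds,\qquad W\mu=W_{t_0}\mu .
\]
\end{definition}

\begin{main}\label{TA}
For $\mu\in\MM$ the following are equivalent:
\begin{itemize}
\item[(i)] problem \eqref{BVP} has a solution;
\item[(ii)] $\mu$ is diffuse;
\item[(iii)] $W\mu<\infty$ $\mu$-a.e.
\end{itemize}
\end{main}

Points have positive capacity exactly when \eqref{sub} holds, and then all measures are diffuse. So Theorem \ref{TA} contains the existence statement of \cite[Theorem A]{MN} for \eqref{E}. The same capacity appears in \cite{BHNV}, for the equation with a source term.

\begin{main}\label{TB}
{\rm(i)} Let $q\ge1$. If $u$ and $v$ solve \eqref{BVP} with data $\mu_1\le\mu_2$ respectively, then $u\le v$. In particular, for each diffuse $\mu\in\MM$ there is exactly one solution, denoted by $u_\mu$.

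{\rm(ii)} If $0<q<1$ and $\Omega$ is a ball, there are two different solutions with the same constant boundary value.
\end{main}

\begin{main}\label{TC}
If $q\ge1$, every solution of \eqref{E} is $\sigma$-moderate.
\end{main}

The following trace is modelled on the fine trace of Dynkin and Kuznetsov \cite{DK}, with normal segments in place of Brownian paths.

\begin{definition}
The singular and regular boundary sets of a solution $u$ are
\[
\cS(u)=\Big\{\xi\in\bd:\int_0^{t_0}u(\xi_s)^{m-1}s^{1-q}\,ds=\infty\Big\},\qquad\cR(u)=\bd\setminus\cS(u).
\]
If $q\ge1$, let $\cM(u)$ be the set of diffuse $\lambda\in\MM$ with $u_\lambda\le u$. For Borel sets $E\subset\cR(u)$ put $\mu_u(E)=\sup\{\lambda(E):\lambda\in\cM(u)\}$. The pair $(\cS(u),\mu_u)$ is the \emph{boundary trace} of $u$.
\end{definition}

\begin{main}\label{TD}
Let $q\ge1$ and let $u,v$ be solutions of \eqref{E}. Then $\mu_u$ is a $\sigma$-finite diffuse measure on $\cR(u)$. Moreover, $u\le v$ if and only if
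\[
\cC(\cS(u)\setminus\cS(v))=0\qquad\text{and}\qquad\mu_u\le\mu_v\ \text{ on }\cR(u)\cap\cR(v).
\]
In particular, a solution is determined by its boundary trace.
\end{main}

\begin{main}\label{TE}
Let $q\ge1$ and assume \eqref{sub}. The boundary trace is a bijection from the set of solutions of \eqref{E} onto the set of pairs $(S,\mu)$, where $S\subsetneq\bd$ is closed and $\mu$ is a positive Radon measure on $\bd\setminus S$. The solutions which vanish continuously on $\bd\setminus\{y\}$ are the $u_{k\delta_y}$, $k\ge0$, and their limit as $k\to\infty$.
\end{main}

The last theorem holds for all $0\le q<2$. It imposes no growth or integrability condition on the solution.

\begin{main}\label{TF}
Let $E\subset\bd$ be a Borel set.

{\rm(i)} If $\cC(E)=0$ and $u$ is a solution of \eqref{E} such that $\liminf_{t\to0}u(\xi_t)=0$ for all $\xi\in\bd\setminus E$, then $u\equiv0$.

{\rm(ii)} If $\cC(E)>0$, there are a compact set $K\subset E$ and a positive solution which vanishes continuously on $\bd\setminus K$.
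\end{main}

\begin{remark}
In the supercritical range we do not determine which pairs occur as traces. We do not classify solutions for $0<q<1$, nor do we treat the nonlinearity $u^p+|\nabla u|^q$, which is also studied in \cite{MN}. For $q=2$ the problem is linear, since $\int_0^u e^{-s^{p+1}/(p+1)}ds$ is then a bounded harmonic function.
\end{remark}

We regard a solution $u$ as a harmonic function for the operator $\Delta-H(u)/u$ and study its Martin measure with Ancona's theory \cite{An1}. This idea is due to Marcus \cite{Ma}; see also \cite{AM}. We add two ingredients. The first is a pointwise bound, at every scale, for the Wolff potential of the Martin measure (Proposition \ref{martin}). The second is a comparison principle (Theorem \ref{CP}) which handles the drift of critical size $1/\rho$ produced by the gradient term.

Section 2 contains a priori estimates and the potential theory that we need. Theorems \ref{TA} and \ref{TB} are proved in Section 3, Theorems \ref{TC}, \ref{TD} and \ref{TE} in Section 4, and Theorem \ref{TF} in Section 5.

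The letters $c,C$ stand for positive constants depending on $N,p,q,\Omega$ and on the bounds $A$ and $a_0$ introduced below. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Preliminaries}

Fix $t_0\in(0,1]$ such that $(\xi,t)\mapsto\xi_t$ is a $C^1$ diffeomorphism of $\bd\times[0,4t_0]$ onto $\{x\in\overline\Omega:\rho\le4t_0\}$ and $\rho$ is $C^2$ on this set. Fix $x_0\in\Omega$ with $\rho(x_0)\ge4t_0$. For $f\ge0$ put
\[
\overline f(\xi,s)=s^{2-N}\int_{B_{s/2}(\xi_s)}f\,dx .
\]
The Green and Poisson kernels satisfy
\[
G(x,y)\le C\rho(x)\min\{\rho(y),|x-y|\}\,|x-y|^{-N},\qquad P(x,\xi)\asymp\rho(x)|x-\xi|^{-N}.
\]
We often use two classical facts. First,
\begin{equation}\label{P}
\text{a nonnegative subharmonic function dominated by a Green potential is zero.}
\end{equation}
Second, by Besicovitch's theorem, if $\lambda,\nu\in\MM$ then $\lambda(B_t(\xi))/\nu(B_t(\xi))$ tends $\nu$-a.e.\ to the finite limit $\frac{d\lambda}{d\nu}(\xi)$ as $t\to0$. Taking surface measure for $\lambda$ gives
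\begin{equation}\label{dens}
\liminf_{t\to0}t^{1-N}\nu(B_t(\xi))>0\qquad\nu\text{-a.e.}
\end{equation}

\subsection{A priori estimates}
Nonnegative distributional solutions of \eqref{E} are classical. Indeed they are subharmonic, hence locally bounded and in $W^{1,2}_{loc}$. If $q>0$ and $\nabla u\in L^k_{loc}$ with $k\ge2$, then $D^2u\in L^{k/q}_{loc}$, so $\nabla u\in L^{2k/q}_{loc}$ by the Gagliardo--Nirenberg inequality. One iterates and concludes with the Schauder estimates.

The barrier in the next proof is the one used in \cite{MN}.

\begin{lemma}\label{apriori}
{\rm(i)} For every ball $B\Subset\Omega$ there is $C_B$ such that $u\le\max_{\overline B}u+C_B\rho^{-\beta}$ for every solution $u$.

{\rm(ii)} Let $w\in\bigcap_{k<\infty}W^{2,k}_{loc}(\Omega)$ satisfy $0\le w\le A\rho^{-\beta}$ and $0\le\Delta w\le H(w)$. Then either $w\equiv0$ or $w>0$, and for $|x-y|\le\rho(x)/2$,
\[
|\nabla w(x)|\le C\frac{w(x)}{\rho(x)},\qquad|\nabla w(x)-\nabla w(y)|\le C\frac{w(x)}{\rho(x)^{3/2}}|x-y|^{1/2}.
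\]
In particular $w$ satisfies Harnack's inequality, and
\begin{equation}\label{Hbound}
H(w)\le C_A\,\rho^{-q}w^m ,
\end{equation}
where $C_A$ depends on $w$ only through $A$.
\end{lemma}

\begin{proof}
(i) Let $D$ be either an annulus $\{r<|x-y|<R\}$ with $\overline B_R(y)\subset\Omega$, or a strip $\{\delta<\rho<t_0\}$. Put $\varrho=R-|x-y|$ in the first case and $\varrho=\rho-\delta$ in the second. Let $M$ be the maximum of $u$ on $\partial D\cap\{\varrho>0\}$, and let $z=M+\Lambda\varrho^{-\beta}$. Since $\beta m+q=\beta+2$, we have $\Delta z<H(z)$ in $D$ for $\Lambda$ large, independently of $M$ and $\delta$. At a positive maximum of $u-z$ we would have $\nabla u=\nabla z$ and $\Delta u\le\Delta z<H(z)\le H(u)$, which is impossible. So $u\le z$ in $D$. Finitely many annuli give $u\le\max_{\overline B}u+C_B$ on $\{\rho\ge t_0\}$, and the strips with $\delta\to0$ give the rest.

(ii) The function $\tilde w(y)=\rho(x)^\beta w(x+\rho(x)y)$ is bounded by $C$ in $B_{7/8}(0)$ and satisfies the same differential inequalities. As $q<2$, the interior gradient estimate \cite{LU} gives $|\nabla\tilde w|\le C$ in $B_{3/4}(0)$. Hence $|\Delta\tilde w|\le(\tilde w+|\nabla\tilde w|)^m\le C(\tilde w+|\nabla\tilde w|)$ there. So $\tilde w$ solves a linear equation with bounded coefficients, and the Harnack and $C^{1,1/2}$ estimates apply.
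\end{proof}

Thus every solution satisfies $u\le A\rho^{-\beta}$ for some $A$, and the solutions with a given $A$ form a compact subset of $C^1_{loc}(\Omega)$. For a positive solution put
\[
V_u=\rho^{2-q}u^{m-1}\le C,\qquad Q_u=H(u)/u\le C\rho^{-2}V_u .
\]
The last inequality cannot be reversed pointwise, but it can be reversed in the mean along normals.

\begin{lemma}\label{hardy}
If $u$ is a positive solution, $\xi\in\bd$ and $0<t<\tau\le t_0$, then
\[
\int_t^\tau V_u(\xi_s)\frac{ds}s\le C+C\int_t^\tau\overline{Q_u}(\xi,s)\frac{ds}s .
\]
\end{lemma}

\begin{proof}
Let $V(s)=V_u(\xi_s)$ and $g(s)=s|\nabla u(\xi_s)|/u(\xi_s)\le C$. Then $sV'\ge(2-q)V-(m-1)gV$. If $g(s)>\beta/2$, Lemma \ref{apriori} gives $|\nabla u|\ge cu/s$ in a ball $B_{cs}(\xi_s)$, so that $\overline{Q_u}(\xi,s)\ge cV(s)$. Hence $sV'\ge\frac{2-q}2V-C\overline{Q_u}$ for every $s$. Integrate against $ds/s$ and use $0\le V\le C$.
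\end{proof}

\subsection{Wolff potentials}
The only property of $\cC$ that we use follows from the dual definition of capacity and Wolff's inequality (\cite{HW}, \cite[\S2.5 and \S4.5]{AH}): \emph{a Borel set $E\subset\bd$ has positive capacity if and only if some nonzero $\lambda\in\MM$ concentrated on $E$ satisfies $\int W\lambda\,d\lambda<\infty$.} Under \eqref{sub} both conditions mean that $E\ne\emptyset$.

\begin{lemma}\label{diffuse}
A measure $\mu\in\MM$ is diffuse if and only if $W\mu<\infty$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Let $W\mu<\infty$ $\mu$-a.e.\ and $\mu(E)>0$. Restricting $\mu$ to $E\cap\{W\mu\le n\}$, with $n$ large, shows that $\cC(E)>0$. For the converse it suffices to prove that $\{W\mu=\infty\}$ has capacity zero. Otherwise this set carries a measure $\lambda\ne0$ with $W\lambda<\infty$ $\lambda$-a.e. Besicovitch's theorem then gives $W\mu<\infty$ $\lambda$-a.e., a contradiction.
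\end{proof}

\begin{lemma}\label{energy}
Let $\xi\in\bd$ and $16t\le t_0$. Let $\mu\in\MM$ be concentrated on $B_t(\xi)$ with $W_{16t}\mu\le\omega$ $\mu$-a.e., and put $h=\PP[\mu]$. Then
\[
\GG[\rho^{-q}h^m](\xi_t)\le C\omega\,t^{1-N}\|\mu\| .
\]
\end{lemma}

\begin{proof}
Put $\alpha=t^{1-N}\|\mu\|$. The part $2t\le s\le4t$ of the Wolff integral gives $\alpha^{m-1}t^{2-q}\le C\omega$. We split the Green integral into three parts.

On $B_{t/2}(\xi_t)$ we have $h\le C\alpha$, so this ball contributes at most $C\alpha^mt^{2-q}\le C\omega\alpha$.

For $|x-\xi|\ge2t$ we have $h(x)\le C\|\mu\|\rho|x-\xi|^{-N}$ and $G(\xi_t,x)\le Ct\rho|x-\xi|^{-N}$. Since $p+1<Nm$, this region contributes at most
\[
C\|\mu\|^m\,t\int_{2t}^\infty r^{p-Nm}\,dr\le C\alpha^mt^{2-q}\le C\omega\alpha .
\]

In the remaining region $G(\xi_t,x)\le Ct^{1-N}\rho(x)$, and $x=\eta_s$ with $s<2t$ and $|\eta-\xi|<4t$. Let $a(\eta,r)=r^{1-N}\mu(B_r(\eta))$. The estimate of $P$, and Jensen's inequality for the measure $sr^{-2}dr$, give
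\[
h(\eta_s)\le Cs\int_s^{8t}a(\eta,r)\frac{dr}{r^2},\qquad h(\eta_s)^m\le Cs\int_s^{8t}a(\eta,r)^m\frac{dr}{r^2}.
\]
By Fubini's theorem, $\int_{\bd}a(\eta,r)^m\,dS(\eta)\le C\int a(\zeta,2r)^{m-1}d\mu(\zeta)$. So the integral of $\rho^{1-q}h^m$ over this region is at most
\[
C\int_0^{8t}r^{1-q}\int a(\zeta,2r)^{m-1}d\mu(\zeta)\,dr\le C\int W_{16t}\mu\,d\mu\le C\omega\|\mu\|.\qedhere
\]
\end{proof}

\subsection{Schr\"odinger operators}
Let $Q$ be locally H\"older continuous with $0\le Q\le a_0\rho^{-2}$, and let $L=\Delta-Q$. Denote by $G_Q\le G$ the Green function of $L$ and by $\GG_Q$ the Green operator. We quote the following results of Ancona \cite{An1,An2}; see also \cite[\S2]{Ma}.

\begin{proposition}\label{ancona}
{\rm(a)} For every $\xi\in\bd$ the limit $K_Q(x,\xi)=\lim_{y\to\xi}G_Q(x,y)/G_Q(x_0,y)$ exists. Every positive $L$-harmonic function has the form $\KK_Q[\nu]=\int K_Q(\cdot,\xi)\,d\nu(\xi)$ for a unique $\nu\in\MM$.

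{\rm(b)} If $0<t\le t_0$ and $|x-\xi|\ge2t$, then $K_Q(x,\xi)\asymp t^{N-2}G_Q(x,\xi_t)K_Q(\xi_t,\xi)$.

{\rm(c)} Let $h=\KK_Q[\nu]>0$, and let $w=\KK_Q[\lambda]+\GG_Q[\sigma]$ be a nonnegative $L$-superharmonic function such that $\rho|\nabla(w/h)|/(1+w/h)$ is bounded. Then $w/h$ tends nontangentially to $\frac{d\lambda}{d\nu}$ at $\nu$-a.e.\ point.
\end{proposition}

Part (b) is the boundary Harnack principle for $K_Q(\cdot,\xi)$ and $G_Q(\cdot,\xi_t)$. Part (c) is the Fatou--Na\"im--Doob theorem. The gradient bound turns its fine limits into nontangential limits, because a union of balls $B_{\eps\rho(x_j)}(x_j)$, with $x_j\to\xi$ nontangentially, is not minimally thin at $\xi$. Taking $Q=0$ we get
\begin{equation}\label{fatou}
\lim_{t\to0}\frac{\PP[\lambda](\xi_t)}{\PP[\nu](\xi_t)}=\frac{d\lambda}{d\nu}(\xi)\qquad\nu\text{-a.e.}
\end{equation}

\begin{lemma}\label{kernel}
Let $h=\KK_Q[\nu]>0$, and put
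\[
F(\xi,t)=t^{N-1}K_Q(\xi_t,\xi),\qquad b(\xi,t)=t^{1-N}F(\xi,t)\,\nu(B_t(\xi)).
\]
\begin{itemize}
\item[(i)] $F(\xi,t)\asymp t/G_Q(x_0,\xi_t)\ge c$. Also $F(\xi,t)\asymp F(\eta,s)$ if $s\asymp t$ and $|\xi-\eta|\le Ct$.
\item[(ii)] $b(\xi,t)\le Ch(\xi_t)$. For $\nu$-a.e.\ $\xi$ we have $\liminf_{t\to0}h(\xi_t)>0$, and there are arbitrarily small $t$ with $h(\xi_t)\le Cb(\xi,t)$.
\item[(iii)] If $0<t<\tau\le t_0$, then $\displaystyle 1+\int_t^\tau\overline Q(\xi,s)\frac{ds}s\le C\frac{F(\xi,t)}{F(\xi,\tau)}$.
\item[(iv)] If $\sigma$ is a positive measure in $\Omega$ with $\GG_Q[\sigma](x_0)<\infty$, then for $\nu$-a.e.\ $\xi$
\[
\int_0^{t_0}\frac{s^{2-N}\sigma(B_{s/2}(\xi_s))}{h(\xi_s)}\,\frac{ds}s<\infty .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $x=x_0$ in (b), and use $G_Q\le G$ and Harnack's inequality.

(ii) If $|\eta-\xi|<t$, then $K_Q(\xi_t,\eta)\asymp t^{1-N}F(\xi,t)$. This gives the first claim. By (i) and \eqref{dens}, $\liminf_{t\to0}b(\xi,t)>0$ for $\nu$-a.e.\ $\xi$, which gives the second. Fix such a point and let $t=2^{-i}t_0$.

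Suppose that $2t\le\tau\le t_0$ and $|\eta-\xi|\ge\tau/2$. Then $|\xi_t-\eta|\ge\tau/4$ and $G(\xi_t,\eta_{\tau/8})\le Ct\tau^{1-N}$. So (b), at the point $\eta$ and the scale $\tau/8$, gives
\[
K_Q(\xi_t,\eta)\le C(t/\tau)\,\tau^{1-N}F(\eta,\tau).
\]
Summing over dyadic annuli around $\xi$ we obtain
\[
h(\xi_t)\le C\sum_{j=0}^i2^{-j}b(\xi,2^jt)+C\|\nu\|t .
\]
The sequence $2^{i/2}b(\xi,2^{-i}t_0)$ tends to infinity, so infinitely many of its terms exceed all the preceding ones. For such $i$ we have $b(\xi,2^jt)\le2^{j/2}b(\xi,t)$ for $0\le j\le i$. The third claim follows.

(iii) We omit $\xi$ from the notation. For $s\le\tau/2$, (b) and Harnack's inequality give
\[
G_Q(\xi_\tau,x)\asymp s\,\tau^{1-N}F(\tau)/F(s)\qquad\text{for }x\in B_{s/2}(\xi_s).
\]
Since $G_Q\le G$, it follows that $F(\tau)\le CF(s)$ for $s\le\tau/2$, and by (i) for all $s\le\tau$. The function $P(\cdot,\xi)$ is positive and $-LP(\cdot,\xi)=QP(\cdot,\xi)$. Hence $\GG_Q[QP(\cdot,\xi)]\le P(\cdot,\xi)$. We evaluate this at $\xi_\tau$. A given point lies in $B_{s/2}(\xi_s)$ only for a set of $s$ of $ds/s$-measure at most $\log3$. Therefore
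\[
\int_0^{\tau/2}\frac{F(\tau)}{F(s)}\,\overline Q(s)\frac{ds}s\le C .
\]
To conclude, use $F(s)\le CF(t)$ for $s\ge t$, and $\overline Q\le C$ on $[\tau/2,\tau]$.

(iv) If $x=\eta_r\in B_{s/2}(\xi_s)$, then $r\asymp s$, $|\xi-\eta|<6r$ and $h(x)\asymp h(\xi_s)$. By (i) and (ii), $\nu(B_{6r}(\eta))\le Cr^{N-2}G_Q(x_0,x)h(x)$; this is also true, trivially, when $6r>t_0$. By Fubini's theorem the $\nu$-integral of the expression in (iv) is at most $C\GG_Q[\sigma](x_0)$.
\end{proof}

\section{Boundary value problem with measures}

\subsection{The Dirichlet problem}

\begin{lemma}\label{lower}
Let $u\le A\rho^{-\beta}$ solve \eqref{BVP}. Let $0\le\lambda\le\mu$ and $h=\PP[\lambda]$, and suppose that $\rho^{-q}h^m\in L^1_\rho(\Omega)$. Then $u\ge h-C_A\GG[\rho^{-q}h^m]$.
\end{lemma}

\begin{proof}
Let $w=h-C_A\GG[\rho^{-q}h^m]-u$. Where $w>0$ we have $u<h$, so $\Delta w=C_A\rho^{-q}h^m-H(u)\ge0$ by \eqref{Hbound}. Thus $w_+$ is subharmonic. Since $w_+\le\PP[\mu]-u=\GG[H(u)]$, it vanishes by \eqref{P}.
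\end{proof}

\begin{proposition}\label{moderate}
Let $u$ solve \eqref{BVP} with $\mu\ne0$. Then for $\mu$-a.e.\ $\xi$,
\[
\lim_{t\to0}\frac{u(\xi_t)}{\PP[\mu](\xi_t)}=1,\qquad\xi\in\cR(u),\qquad W\mu(\xi)<\infty .
\]
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{ancona}(c) with $Q=0$ and $w=\GG[H(u)]$. Combining it with Lemma \ref{kernel}(iv), for $Q=0$ and $\sigma=uQ_u\,dx$, we find that $\int_0^{t_0}\overline{Q_u}(\xi,s)\,ds/s<\infty$ $\mu$-a.e. At such points $\xi\in\cR(u)$ by Lemma \ref{hardy}. Finally, for $\mu$-a.e.\ $\xi$ and small $s$,
\[
s^{1-N}\mu(B_s(\xi))\le C\PP[\mu](\xi_s)\le Cu(\xi_s).
\]
Hence $W\mu(\xi)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
By Lemma \ref{diffuse} and Proposition \ref{moderate}, it remains to show that (iii) implies (i).

\emph{Step 1: $W\mu$ is bounded $\mu$-a.e.} Let $h=\PP[\mu]$. A ball $B_s(\eta)$ of positive measure lies in some $B_{2s}(\xi)$ with $W\mu(\xi)\le\|W\mu\|_{L^\infty(\mu)}$. Hence $s^{\beta+1-N}\mu(B_s(\eta))$ is bounded for $s\le t_0/4$ and $\eta\in\bd$. Summing over annuli gives $h\le A\rho^{-\beta}$ for some $A$. Splitting $\mu$ into finitely many pieces and applying Lemma \ref{energy}, we get $\rho^{-q}h^m\in L^1_\rho(\Omega)$.

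Consider the closed convex set
\[
X=\{f\in L^1_\rho(\Omega):0\le f\le C_A\rho^{-q}h^m\}.
\]
For $f\in X$ put $w=h-\GG[f]$ and
\[
Tf=\min\big\{w_+^p|\nabla w|^q,\ C_A\rho^{-q}h^{m-1}w_+\big\}\in X .
\]
The functions $w$ are uniformly bounded in $C^{1,1/2}_{loc}(\Omega)$. By dominated convergence, $T$ is continuous and $T(X)$ is relatively compact in $L^1_\rho(\Omega)$. Schauder's theorem gives a fixed point $f$.

As $f=0$ on $\{w<0\}$, the function $w_-$ is subharmonic. Moreover $w_-\le\GG[f]$, so $w\ge0$ by \eqref{P}. Now $0\le w\le h$ and $0\le\Delta w\le H(w)$. By \eqref{Hbound}, $H(w)\le C_A\rho^{-q}h^{m-1}w$. Hence $f=H(w)$, and $w$ solves \eqref{BVP}.

\emph{Step 2: the general case.} Let $\mu_n$ be the restriction of $\mu$ to $\{W\mu\le n\}$, so that $\mu_n\uparrow\mu$. Let $u_n$ be a solution with data $\mu_n$. Since $u_n\le\PP[\mu]$, Lemma \ref{apriori}(i) gives $u_n\le A\rho^{-\beta}$ with $A$ independent of $n$. A subsequence converges to a solution $u\le\PP[\mu]$. By the Riesz decomposition, $u+\GG[H(u)]=\PP[\lambda]$ for some $\lambda\le\mu$. Applying Lemma \ref{lower} to $u_n$, $n\ge k$, and passing to the limit, we get
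\[
\PP[\mu_k]-\PP[\lambda]\le\PP[\mu_k]-u\le C_A\GG[\rho^{-q}\PP[\mu_k]^m].
\]
By \eqref{P}, $\mu_k\le\lambda$ for all $k$. Thus $\lambda=\mu$.
\end{proof}

\subsection{Comparison and uniqueness}
Exponential changes of unknown are a familiar device in comparison proofs. In the next lemma we combine them with a bounded corrector $\psi$, which compensates for the lack of absorption where $\nabla u$ is small.

\begin{lemma}\label{key}
Let $q\ge1$, let $u,v$ be positive solutions, and let $\gamma>0$. There is a function $\psi$ on $\Omega$, with $0\le\psi\le1$, which has the following property. For every sufficiently small $\eps>0$ there is a bounded smooth function $\phi$ on $\mathbb R$, with $\phi'>0$ and $\phi(\gamma)=0$, such that, for
\[
f=\log(u/v)-\eps\psi,\qquad\Phi=\phi(f)_+,
\]
the function $\rho|\nabla\Phi|$ is bounded and, in the sense of distributions,
\begin{equation}\label{keyineq}
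(\Delta-Q_u)(u\Phi)\ge\tfrac\kappa2\,\phi'(f)\,\chi_{\{f>\gamma\}}\,uQ_u,\qquad\kappa:=1-e^{-(m-1)\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ solve $-\Delta d=1$ in $\Omega$, $d=0$ on $\bd$. Then $d\asymp\rho$ and $|\nabla d|\le C$, and $d+|\nabla d|^2\ge c$ by Hopf's lemma. Put
\[
a=2-q\in(0,1],\quad k=m-1,\quad Q=Q_u,\quad Y=\frac{\nabla u}u,\quad Z=\frac{\nabla v}v,\quad U=d^au^k,\quad J=\frac Ud,\quad g=d|Y|.
\]
By Lemma \ref{apriori}, the functions $U$, $g$ and $d|Z|$ are bounded. Also $Q=Ug^qd^{-2}$. Let $\cA=\Delta+2Y\cdot\nabla$, so that $(\Delta-Q)(uz)=u\,\cA z$ for any $z$.

\emph{Step 1: the quotient.} For $w=\log(u/v)$ we have $\nabla w=Y-Z$ and $\cA w=Q-Q_v+|\nabla w|^2$. Moreover $Q_v=e^{-kw}u^k|Z|^q$. Since $q\ge1$,
\[
|Z|^q\le|Y|^q+q|Z|^{q-1}|\nabla w|\le|Y|^q+Cd^{1-q}|\nabla w|.
\]
Therefore
\begin{equation}\label{Aw}
\cA w\ge(1-e^{-kw})Q-C_1e^{-kw}J|\nabla w|+|\nabla w|^2 .
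\end{equation}

\emph{Step 2: the corrector.} With $X=\nabla d/d$ we have $\nabla U=U(aX+kY)$ and
\[
\cA U=U\Big(-\frac ad-a(1-a)|X|^2+2a(1+k)X\cdot Y+k(1+k)|Y|^2+kQ\Big).
\]
Hence $|\nabla U|\le CJ$ and
\[
\cA U-|\nabla U|^2\le-Ud^{-2}\Big[ad+\big(a(1-a)+a^2U\big)|\nabla d|^2-Cg\Big].
\]
If $q>1$, the bracket is at least $c-Cg$, hence at least $c/2-C'g^q$. If $q=1$, it is at least $cU-Cg$. As $U$ is bounded, in both cases
\[
\cA U-|\nabla U|^2\le C_2Q-2c_2J^2 .
\]
Let $\Lambda=1+C_1^2/(4c_2)$ and $\psi=(1-e^{-\Lambda U})/\Lambda$. Then $|\nabla\psi|\le C_3J$. Since $C_1J|\nabla U|\le c_2J^2+(\Lambda-1)|\nabla U|^2$, we obtain
\begin{equation}\label{Apsi}
\cA\psi+C_1J|\nabla\psi|=e^{-\Lambda U}\big(\cA U-\Lambda|\nabla U|^2+C_1J|\nabla U|\big)\le C_2Q-c_3J^2 .
\end{equation}

\emph{Step 3: conclusion.} On $\{f>\gamma\}$ we have $w\ge f>\gamma$. Also $|\nabla w|\le|\nabla f|+\eps|\nabla\psi|$ and $|\nabla w|^2\ge\frac12|\nabla f|^2-\eps^2C_3^2J^2$. So \eqref{Aw} and \eqref{Apsi} give, on this set,
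\[
\cA f\ge(\kappa-\eps C_2)Q+(\eps c_3-\eps^2C_3^2)J^2-C_1e^{-kf}J|\nabla f|+\tfrac12|\nabla f|^2 .
\]
Assume that $\eps C_2\le\kappa/2$ and $\eps C_3^2\le c_3/2$, and put $M=C_1^2/(2\eps c_3)$. By Young's inequality,
\[
\cA f\ge\tfrac\kappa2Q+\big(\tfrac12-Me^{-2kf}\big)|\nabla f|^2\qquad\text{on }\{f>\gamma\}.
\]
Define
\[
\phi(z)=\int_\gamma^z\exp\Big(-\frac s2-\frac M{2k}e^{-2ks}\Big)\,ds .
\]
Both $\phi$ and $\phi'$ are bounded, and $\phi''(z)/\phi'(z)=-\frac12+Me^{-2kz}$. Hence $\cA[\phi(f)]\ge\frac\kappa2\phi'(f)Q$ on $\{f>\gamma\}$. Kato's inequality gives \eqref{keyineq}. The bound on $\rho|\nabla\Phi|$ follows from $|\nabla f|\le C/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
(i) We may assume that $\mu_1\ne0$, so that $u,v>0$. The function $u\Phi$ of Lemma \ref{key} is subharmonic and vanishes unless $u>e^\gamma v$. Hence
\[
0\le u\Phi\le\frac{\sup\phi}{1-e^{-\gamma}}\,(u-v)_+,\qquad(u-v)_+\le\PP[\mu_2]-v=\GG[H(v)].
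\]
By \eqref{P}, $\Phi=0$. Thus $\log(u/v)\le\gamma+\eps$. Let $\eps\to0$ and then $\gamma\to0$.

(ii) For small $R$ the equation
\[
u(r)=1+\int_0^rs^{1-N}\Big((1-q)\int_0^s\tau^{(N-1)(1-q)}u(\tau)^p\,d\tau\Big)^{\frac1{1-q}}ds
\]
has a solution in $\{u\in C[0,R]:1\le u\le2\}$, by the contraction principle. It satisfies $u'\asymp r^{1/(1-q)}$ and $(r^{N-1}u')'=r^{N-1}u^p(u')^q$. So $u(|x|)$ and the constant $u(R)$ are different solutions in $B_R(0)$ with the same boundary value. The scaling $u\mapsto\ell^\beta u(\ell\,\cdot)$ gives any radius.
\end{proof}

A positive solution $u$ is harmonic for $\Delta-Q_u$. By Proposition \ref{ancona}, $u=\KK_{Q_u}[\nu_u]$ for a unique nonzero $\nu_u\in\MM$. We call $\nu_u$ the \emph{Martin measure} of $u$. The next result applies to solutions which need not be moderate.

\begin{theorem}\label{CP}
Let $q\ge1$ and let $u,v$ be positive solutions. Put $\ell(\xi)=\limsup_{t\to0}v(\xi_t)/u(\xi_t)$. Suppose that $\nu_u$-a.e.\ $\xi$ satisfies one of the conditions
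\[
\ell(\xi)\ge1,\qquad\text{or}\qquad\ell(\xi)>0\ \text{ and }\ \xi\in\cS(u).
\]
Then $u\le v$.
\end{theorem}

\begin{proof}
Let $Q=Q_u$ and $\nu=\nu_u$. Let $\Phi$ be as in Lemma \ref{key}, and let $\sigma=(\Delta-Q)(u\Phi)\ge0$. Apply the Riesz decomposition and Proposition \ref{ancona}(c) to $u(\sup\phi-\Phi)$. We find that
\[
u\Phi=\KK_Q[\varphi\nu]-\GG_Q[\sigma]
\]
for a bounded function $\varphi\ge0$, and that $\Phi\to\varphi(\xi)$ nontangentially for $\nu$-a.e.\ $\xi$. Fix such a point, at which the hypothesis and the conclusion of Lemma \ref{kernel}(iv) also hold. We claim that $\varphi(\xi)=0$.

If $\ell(\xi)\ge1$, then $\liminf f(\xi_t)\le0$, and the claim is clear. Suppose that $\ell(\xi)>0$, $\xi\in\cS(u)$ and $\varphi(\xi)>0$. Then $\liminf f(\xi_t)<\infty$, so $f$ has a nontangential limit in $(\gamma,\infty)$. By \eqref{keyineq}, $\sigma\ge c_\xi\,uQ$ on $B_{s/2}(\xi_s)$ for all small $s$, with $c_\xi>0$. Lemma \ref{kernel}(iv) gives $\int_0^{t_0}\overline Q(\xi,s)\,ds/s<\infty$. Then $\xi\in\cR(u)$ by Lemma \ref{hardy}, a contradiction.

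Thus $\varphi=0$ a.e., and $\Phi=0$. As before, $u\le v$.
\end{proof}

\section{Boundary trace and classification of solutions}

\subsection{The Martin measure}
In this subsection $0\le q<2$.

\begin{proposition}\label{martin}
Let $u$ be a positive solution and $\nu=\nu_u$. Let $F$ be the function of Lemma \ref{kernel} for $Q=Q_u$. Then
\begin{equation}\label{wolff}
W_\tau\nu(\xi)\le CF(\xi,\tau)^{1-m}\qquad\text{for all }\xi\in\bd,\ 0<\tau\le t_0 .
\end{equation}
In particular $\nu$ is diffuse. Moreover,
\begin{equation}\label{theta}
\theta(\xi):=\limsup_{t\to0}\frac{u(\xi_t)}{\PP[\nu](\xi_t)}\ge c\qquad\nu\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi$ and omit it from the notation. Put $I(t,\tau)=\int_t^\tau V_u(\xi_s)\,ds/s$. Lemmas \ref{hardy} and \ref{kernel}(iii) give
\[
1+I(t,\tau)\le C_4F(t)/F(\tau)\qquad\text{for }0<t<\tau\le t_0 .
\]
Cut $[t,\tau]$ into intervals on which $I=2C_4$, and one remaining interval on which $I<2C_4$. Across each of the former, $F$ at least doubles as the scale decreases. Hence
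\[
F(t)\ge cF(\tau)\,e^{cI(t,\tau)}.
\]
By Lemma \ref{kernel}(ii), $s^{1-N}\nu(B_s(\xi))\le Cu(\xi_s)/F(s)$. Since $V_u(\xi_s)/s=-\partial_sI(s,\tau)$, we get
\[
W_\tau\nu(\xi)\le CF(\tau)^{1-m}\int_0^\tau V_u(\xi_s)\,e^{-cI(s,\tau)}\frac{ds}s\le CF(\tau)^{1-m}.
\]
This is \eqref{wolff}. As $F\ge c$, the potential $W\nu$ is bounded and $\nu$ is diffuse.

Finally, apply Lemma \ref{kernel}(ii) first with $Q=0$ and then with $Q=Q_u$. For $\nu$-a.e.\ $\xi$ there are arbitrarily small $t$ with $\PP[\nu](\xi_t)\le Ct^{1-N}\nu(B_t(\xi))\le Cu(\xi_t)$. This is \eqref{theta}.
\end{proof}

\subsection{Boundary trace}
For the rest of this section $q\ge1$ and $u$ is a positive solution. The statements of Theorems \ref{TC} and \ref{TD} are immediate for the zero solution, whose trace is $(\emptyset,0)$.

\begin{lemma}\label{member}
{\rm(i)} A diffuse measure $\lambda\in\MM$ belongs to $\cM(u)$ if and only if
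\[
\limsup_{t\to0}\frac{u(\xi_t)}{\PP[\lambda](\xi_t)}\ge1\qquad\lambda\text{-a.e.}
\]

{\rm(ii)} If $0\le\lambda'\le\lambda\in\cM(u)$, then $\lambda'\in\cM(u)$. If $\lambda_n\in\cM(u)$ and the least upper bound $\sup_n\lambda_n$ is a finite measure, then it belongs to $\cM(u)$.

{\rm(iii)} Every diffuse $\lambda\in\MM$ concentrated on $\cS(u)$ belongs to $\cM(u)$.
\end{lemma}

\begin{proof}
(i) Let $\lambda\ne0$. Necessity follows from Proposition \ref{moderate}. For sufficiency, let $\nu'$ be the Martin measure of $u_\lambda$. Since $u_\lambda\le\PP[\lambda]$, \eqref{theta} and \eqref{fatou} give $d\lambda/d\nu'\ge c$ $\nu'$-a.e. Hence $\nu'\ll\lambda$, and so $\limsup u(\xi_t)/u_\lambda(\xi_t)\ge1$ $\nu'$-a.e. By Theorem \ref{CP}, $u_\lambda\le u$.

(ii) The first claim follows from Theorem \ref{TB}. For the second let $\lambda=\sup_n\lambda_n$, which is diffuse. By (i) and \eqref{fatou}, $\limsup u(\xi_t)/\PP[\lambda](\xi_t)\ge d\lambda_n/d\lambda$ $\lambda$-a.e. Since $\sup_nd\lambda_n/d\lambda=1$ $\lambda$-a.e., (i) applies.

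(iii) By Proposition \ref{moderate}, $\lambda$-a.e.\ $\xi$ lies in $\cS(u)\cap\cR(u_\lambda)$ and satisfies $u_\lambda(\xi_t)/\PP[\lambda](\xi_t)\to1$. At such a point $\limsup u(\xi_t)/\PP[\lambda](\xi_t)=\infty$. Apply (i).
\end{proof}

\begin{lemma}\label{local}
There are $\eps_0,C_0>0$ with the following property. Let $\xi\in\bd$ and $16t\le t_0$. If $\lambda\in\cM(u)$ is concentrated on $B_t(\xi)$ and $W_{16t}\lambda\le\eps_0$ $\lambda$-a.e., then
\[
t^{1-N}\|\lambda\|\le C_0\,u(\xi_t).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lower} and \ref{energy}, $u(\xi_t)\ge u_\lambda(\xi_t)\ge(c-C\eps_0)t^{1-N}\|\lambda\|$.
\end{proof}

For a constant $\eps_1>0$, the Borel sets
\[
R_n=\Big\{\xi\in\bd:\int_0^{t_0/n}V_u(\xi_s)\frac{ds}s\le\eps_1\Big\}
\]
increase to $\cR(u)$.

\begin{proposition}\label{finite}
If $\eps_1$ is small enough, then $\mu_u$ is a diffuse measure, $\mu_u(R_n)<\infty$, and $\mu_u|_{R_n}\in\cM(u)$ for all $n$. A diffuse $\lambda\in\MM$ belongs to $\cM(u)$ if and only if $\lambda\le\mu_u$ on $\cR(u)$.
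\end{proposition}

\begin{proof}
By Lemma \ref{member}(ii), $\cM(u)$ is directed upward. So $\mu_u$ is a measure, and it is clearly diffuse.

Fix $n$ and put $\tau=t_0/(16n)$. Let $\lambda\in\cM(u)$ be concentrated on $R_n$. We look for a bound on $\|\lambda\|$ which is independent of $\lambda$. By Proposition \ref{moderate},
\[
\sup_{s\le\tau}\frac{s^{1-N}\lambda(B_s(\xi))}{u(\xi_s)}<\infty\qquad\lambda\text{-a.e.}
\]
By monotone convergence we may therefore assume that $\lambda$ is concentrated on a set $E\subset R_n$ for which
\[
\Lambda:=\sup_{\xi\in E,\ s\le\tau}\frac{s^{1-N}\lambda(B_s(\xi))}{u(\xi_s)}<\infty .
\]

Suppose that $\Lambda\ge4C_0$. Choose $\xi\in E$ and $t\le\tau$ at which the quotient exceeds $\Lambda/2$, and put $\lambda'=(4C_0/\Lambda)\,\lambda|_{B_t(\xi)}$. Then $\lambda'\in\cM(u)$ and
\[
2C_0u(\xi_t)<t^{1-N}\|\lambda'\|\le4C_0u(\xi_t).
\]
Let $\eta\in E\cap B_t(\xi)$. For $s\le16t$ we have $s^{1-N}\lambda'(B_s(\eta))\le Cu(\eta_s)$. Indeed, for $s\le t$ this follows from the definition of $\Lambda$, and for $s\ge t$ from the last display and Harnack's inequality. Hence $W_{16t}\lambda'(\eta)\le C\eps_1$. If $C\eps_1\le\eps_0$, this contradicts Lemma \ref{local}.

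So $\Lambda<4C_0$. We can cover $E$ by at most $C\tau^{1-N}$ balls of radius $\tau$ centred in $E$. Therefore $\|\lambda\|\le C\max_{\{\rho=\tau\}}u$, and $\mu_u(R_n)<\infty$.

Next choose $\lambda_k\in\cM(u)$, concentrated on $R_n$, with $\|\lambda_k\|\to\mu_u(R_n)$. Then $\mu_u|_{R_n}=\sup_k\lambda_k\in\cM(u)$. Finally, if $\lambda$ is diffuse and $\lambda\le\mu_u$ on $\cR(u)$, then $\lambda|_{\cS(u)}$ and all the $\lambda|_{R_n}$ belong to $\cM(u)$. So does their least upper bound $\lambda$. The converse is the definition of $\mu_u$.
\end{proof}

\subsection{$\sigma$-moderate solutions}

\begin{proof}[Proof of Theorem \ref{TC}]
Let $\nu=\nu_u$ and $S=\cS(u)$, and put
\[
\lambda_n=\mu_u|_{R_n}+n\,\nu|_S .
\]
By Propositions \ref{martin} and \ref{finite}, $\lambda_n\in\cM(u)$. By Theorem \ref{TB}, the sequence $u_{\lambda_n}$ increases to a solution $v\le u$. We show that $v$ satisfies the hypothesis of Theorem \ref{CP}. This also shows that $v\not\equiv0$, and it yields $v=u$.

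\emph{Step 1: regular points.} Let $\theta$ be as in \eqref{theta}. By \eqref{fatou} and Lemma \ref{member}(i), $\min(\theta,k)\,\nu\in\cM(u)$ for every $k$. Hence $\theta\nu\le\mu_u$ on $\cR(u)$. In particular $0<\theta<\infty$ $\nu$-a.e.\ on $R_n$, and $\lambda:=\theta\nu|_{R_n}$ satisfies $\lambda\le\lambda_n$. So $v\ge u_\lambda$. By Proposition \ref{moderate} and \eqref{fatou}, for $\nu$-a.e.\ $\xi\in R_n$,
\[
\liminf_{t\to0}\frac{v(\xi_t)}{\PP[\nu](\xi_t)}\ge\theta(\xi)=\limsup_{t\to0}\frac{u(\xi_t)}{\PP[\nu](\xi_t)}.
\]
Thus $\liminf v(\xi_t)/u(\xi_t)\ge1$ $\nu$-a.e.\ on $\cR(u)$.

\emph{Step 2: singular points.} By Lemma \ref{kernel}(ii) and Besicovitch's theorem, for $\nu$-a.e.\ $\xi\in S$ there are arbitrarily small $t$ such that
\begin{equation}\label{good}
u(\xi_t)\le Ct^{1-N}F(\xi,t)\,\nu(S\cap B_t(\xi)).
\end{equation}
For such a $t$ put $\lambda=\eps F(\xi,t)\,\nu|_{S\cap B_t(\xi)}$. Then $\lambda\le\lambda_n$ for large $n$, so $\lambda\in\cM(v)$. By \eqref{wolff} and Lemma \ref{kernel}(i), for $\eta\in B_t(\xi)\cap\bd$,
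\[
W_{16t}\lambda(\eta)\le C\eps^{m-1}\Big(\frac{F(\xi,t)}{F(\eta,16t)}\Big)^{m-1}\le C\eps^{m-1}.
\]
Fix $\eps>0$, independent of $t$, so that the right-hand side is at most $\eps_0$. Lemma \ref{local}, applied to $v$, and \eqref{good} give $v(\xi_t)\ge c\,u(\xi_t)$. Thus $\limsup v(\xi_t)/u(\xi_t)>0$ $\nu$-a.e.\ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}]
The first assertion is in Proposition \ref{finite}. If $u\le v$, then $\cS(u)\subset\cS(v)$ and $\cM(u)\subset\cM(v)$, which gives the two conditions. Conversely, assume the two conditions and let $\lambda\in\cM(u)$. Then $\lambda(\cS(u)\cap\cR(v))=0$, and $\lambda\le\mu_u\le\mu_v$ on $\cR(u)\cap\cR(v)$. By Proposition \ref{finite}, $\lambda\in\cM(v)$. Hence $v$ dominates every moderate solution below $u$, and $u\le v$ by Theorem \ref{TC}.
\end{proof}

\subsection{The subcritical case}

\begin{proof}[Proof of Theorem \ref{TE}]
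The trace is injective by Theorem \ref{TD}. Since $\beta>N-1$, every $\lambda\in\MM$ is diffuse and $W_{16t}\lambda\le C(\|\lambda\|t^{\beta+1-N})^{m-1}$. Applying Lemma \ref{local} to a suitable multiple of $\lambda|_{B_t(\xi)}$ we get
\begin{equation}\label{sublow}
u(\xi_t)\ge c\min\{t^{-\beta},\,t^{1-N}\lambda(B_t(\xi))\}\qquad\text{for }\lambda\in\cM(u),\ 16t\le t_0 .
\end{equation}

\emph{Step 1: every trace has the stated form.} If $\xi\in\cR(u)$, then $\liminf_{t\to0}t^\beta u(\xi_t)=0$. By \eqref{sublow}, there is $t$ with $\sup_{\lambda\in\cM(u)}\lambda(B_t(\xi))<\infty$. By Lemma \ref{member}(iii) this ball does not meet $\cS(u)$. So $\cS(u)$ is closed and $\mu_u$ is a Radon measure. Positive constants are moderate solutions. If $\cS(u)=\bd$, Lemma \ref{member}(iii) would show that $u$ dominates all of them, which is absurd.

\emph{Step 2: construction.} Let $(S,\mu)$ be given. Choose $\sigma\in\MM$ with support $S$, and put
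\[
\lambda_n=\mu|_{\{\operatorname{dist}(\cdot,S)>1/n\}}+n\sigma,\qquad u_n=u_{\lambda_n}.
\]
If $S=\emptyset$ this means $\lambda_n=\mu$. The sequence $u_n$ is nondecreasing. Fix $\xi\in\bd\setminus S$ and $r\le t_0$ with $B_{4r}(\xi)\cap S=\emptyset$. Let $h=\PP[\mu|_{B_{3r}(\xi)}]$ and $w_n=(u_n-h)_+$. Then $w_n\le\PP[\lambda_n|_{\bd\setminus B_{3r}(\xi)}]$. So $w_n$, extended by zero outside $\Omega$, is continuous and subharmonic in $B_{3r}(\xi)$.

Let $t<r/2$, $B=B_{t/2}(\xi_t)$ and $M_n=\max_{\overline B}u_n$. By Lemma \ref{apriori}(i), $w_n\le M_n+C_B\rho^{-\beta}$. The local maximum principle for subharmonic functions holds with any positive exponent \cite[Theorem 9.20]{GT}. With the exponent $1/(2\beta)$ it gives $w_n\le C_r(M_n+C_B)$ in $B_{2r}(\xi)$. An exterior ball barrier then gives
\[
w_n\le C_r'(M_n+C_B)\,\rho\qquad\text{in }\Omega\cap B_r(\xi),
\]
with $C_r'$ independent of $n$ and $t$. Hence $M_n\le\max_{\overline B}h+2C_r't(M_n+C_B)$. Taking $t$ small shows that $M_n$ is bounded. Therefore $u_n$ increases to a solution $u$. Moreover, for every $\xi$ and $r$ as above there is $C'$ such that
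\begin{equation}\label{subup}
u\le h+C'\rho\qquad\text{in }\Omega\cap B_r(\xi).
\end{equation}

\emph{Step 3: the trace of $u$.} If $\xi\in S$, then \eqref{sublow} with $\lambda=n\sigma$ gives $u(\xi_t)\ge ct^{-\beta}$, so $\xi\in\cS(u)$. If $\xi\notin S$, then $u(\xi_t)=O(t^{1-N})$ by \eqref{subup}, so $\xi\in\cR(u)$ because $\beta>N-1$. Thus $\cS(u)=S$. Clearly $\mu_u\ge\mu$.

Conversely, let $\lambda\in\cM(u)$. By Lemma \ref{kernel}(ii), $\rho/\PP[\lambda]\to0$ along $\lambda$-a.e.\ normal. So Lemma \ref{member}(i), \eqref{subup} and \eqref{fatou} give $d\mu/d\lambda\ge1$ $\lambda$-a.e.\ in $B_r(\xi)$. Hence $\lambda\le\mu$ on $\bd\setminus S$, and $\mu_u=\mu$.

\emph{Step 4: isolated singularities.} Let $u$ vanish on $\bd\setminus\{y\}$. Then $\cS(u)\subset\{y\}$. By Lemmas \ref{member}(i) and \ref{kernel}(ii), every $\lambda\in\cM(u)$ is concentrated at $y$. So the trace of $u$ is $(\emptyset,k\delta_y)$ or $(\{y\},0)$. By Steps 2 and 3, these are the traces of $u_{k\delta_y}$ and of $\lim_{k\to\infty}u_{k\delta_y}$. These solutions vanish on $\bd\setminus\{y\}$ by \eqref{subup}.
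\end{proof}

\section{Removability}

We return to the full range $0\le q<2$. No comparison principle is needed here.

\begin{proof}[Proof of Theorem \ref{TF}]
(i) Suppose that $u\not\equiv0$. Then $u>0$ and $\nu_u\ne0$. By Lemma \ref{kernel}(ii), $\liminf_{t\to0}u(\xi_t)>0$ for $\nu_u$-a.e.\ $\xi$. So $\nu_u$ is concentrated on $E$. But $\nu_u$ is diffuse by Proposition \ref{martin}, and $\cC(E)=0$. This is a contradiction.

(ii) There is a nonzero $\mu\in\MM$, supported in a compact set $K\subset E$, with $\int W\mu\,d\mu<\infty$. By Theorem \ref{TA}, problem \eqref{BVP} has a solution $u$. It is positive because $\mu\ne0$. Since $u\le\PP[\mu]$, it vanishes continuously on $\bd\setminus K$.
\end{proof}

\end{document}
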